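\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rtheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\def\F{\mathbb{F}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\Sym{\mathrm{Sym}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}

\title{Equivalence of additive codes\\ and their translation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two codes are {\em equivalent} if one is obtained from the other by permuting the positions and, in each position separately, the symbols. Two additive codes are {\em additively equivalent} if this can be done with additive permutations of the symbols. Ball and Dixon showed that these notions agree for additive MDS codes, and left open whether they agree for all additive codes.

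We answer this question for every alphabet: the two notions agree for all additive codes over $\F_{p^h}$, $p$ prime, if and only if $h\leq 2$. For $h\geq 3$ there are counterexamples with arbitrarily large minimum distance and dual distance, and over $\F_8$ there is one of length $7$. As a corollary, we obtain in every characteristic stabiliser states that are equivalent under local unitary operations but not under local Clifford operations.
\end{abstract}

\section{Introduction}
In this paper we determine the alphabets over which an additive code, considered only as a subset of the Hamming space, determines its additive structure. Subsection \ref{S1} contains the definitions, the earlier results and the statement of the main theorem. In Subsection \ref{S2}, we introduce the invariant that will be used to distinguish two additive codes. In Section \ref{S3}, we carry over to codes an argument of Rottey and Van de Voorde on the kernel of a Laguerre plane, and deduce that every equivalence of additive codes can be brought into a triangular form. The main theorem is proved in Section \ref{S4}, which ends with an application to stabiliser states.

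\subsection{Equivalence of additive codes}\label{S1}
Throughout, $p$ is a prime and $q=p^h$. An {\em additive code} of length $n$ over a finite elementary abelian $p$-group $V$ is a subgroup of $V^n$. Usually $V$ is the additive group of $\F_q$. If $g=(g_1,\ldots,g_n)$ is a tuple of maps and $c$ is a word, we write $g(c)=(g_1(c_1),\ldots,g_n(c_n))$.

\begin{definition}
Two additive codes $C$ and $C'$ of length $n$ over $V$ are {\em equivalent} if, after a permutation of the positions of $C'$, there are permutations $g_1,\ldots,g_n$ of $V$ with $g(C)=C'$. They are {\em additively equivalent} if all $g_i$ can be chosen to be additive.
\end{definition}

A code has {\em strength} $t$ if in any $t$ positions every $t$-tuple of symbols occurs equally often. For an additive code this means that the dual distance is larger than $t$. Minimum distance and strength are preserved by equivalence. A code over $\F_q$ with $q^t$ words and strength $t$ is called {\em MDS}.

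The first notion of equivalence is the natural one for the Hamming metric. The second is the natural one in finite geometry, where an additive code is a collection of subspaces of a projective space (see e.g. \cite{AB,BGL}). This leads to the following question, which is discussed in \cite[Section 3]{BD}: {\em are equivalent additive codes always additively equivalent?}

A special case appears in the theory of Laguerre planes. The circles of a Laguerre plane of order $q$ form an MDS code of length $q+1$ with $q^3$ words, and isomorphism of planes is equivalence of codes. The elation Laguerre plane $L(\overline{\O})$ defined by a dual pseudo-oval $\overline{\O}$ gives an additive code, and the ovoidal planes are those given by linear codes.

\begin{theorem}{\rm\cite[Section 2]{RV}}\label{RV}
The Laguerre plane $L(\overline{\O})$ is ovoidal if and only if the dual pseudo-oval $\overline{\O}$ is elementary, that is, arises from a dual oval by field reduction.
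\end{theorem}

So if an additive code with these parameters is equivalent to a linear code, then it is additively equivalent to one. Ball and Dixon compared the two kinds of equivalence for linear codes, which covers the case $h=1$ of the question, and they settled it for all MDS codes.

\begin{theorem}{\rm\cite[Theorem 4]{BD}}\label{BD}
Two additive MDS codes over a finite field are equivalent if and only if they are additively equivalent.
\end{theorem}

The answer is also positive for $q=4$, because every permutation of $\F_4$ fixing $0$ is additive. We are not aware of an earlier answer for any other alphabet with $h>1$. We will prove the following.

\begin{rtheorem} Let $q=p^h$, $p$ prime.
\begin{itemize}
\item[(i)] If $h\leq 2$, then equivalent additive codes over $\F_q$ are additively equivalent.
\item[(ii)] If $h\geq 3$, then there are equivalent additive codes over $\F_q$ that are not additively equivalent. More precisely, let $q=r^s$ with $s\geq 3$ and let $t\geq 1$. Then the two codes can be chosen $\F_r$-linear, of strength $t$, and with minimum distance at least $2^{-r-2}n$, where $n$ is their length.
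\end{itemize}
\end{rtheorem}

Part (ii) shows that the MDS condition in Theorem \ref{BD} cannot be replaced by fixed lower bounds on the minimum distance and the dual distance. Theorems \ref{RV} and \ref{BD} are not used in the proof, but the proof of part (i) is built on the idea behind Theorem \ref{RV}.

\subsection{Multipliers and split codes}\label{S2}
Let $C$ and $D$ be additive codes of the same length $n$ over $V$ and $W$, respectively. A {\em multiplier} from $C$ to $D$ is a tuple $\mu=(\mu_1,\ldots,\mu_n)$ of additive maps $V\to W$ with $\mu(C)\subseteq D$. The multipliers form an $\F_p$-vector space $M(C,D)$, and we denote its dimension by $[C,D]$. If $C$ and $C'$ are additively equivalent, then $[C,C]=[C',C']$, since neither a permutation of the positions nor conjugation by additive permutations changes this number.

We write $C\oplus D$ for the code of length $n$ over $V\oplus W$ whose words are obtained by pairing a word of $C$ and a word of $D$, position by position. Writing additive maps as block matrices, we see that $[\ ,\ ]$ is additive in both arguments with respect to $\oplus$.

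\begin{definition}
Let $V=A\oplus B$ and let $C$ be an additive code of length $n$ over $V$. Let $C^A$ be the projection of $C$ onto $A^n$ and let $C_B=C\cap B^n$. The {\em split form} of $C$ is the code $C^A\oplus C_B$ over $V$. We say that $C$ {\em splits along} $B$ if there is a multiplier $\mu\in M(C,C_B)$ such that every $\mu_i$ is the identity on $B$.
\end{definition}

The next lemma is a version for codes of a well-known fact on non-split extensions of modules (compare \cite{Miyata}). We give the short proof.

\begin{lemma}\label{split}
Let $C'$ be the split form of $C$. If $C$ does not split along $B$, then $[C,C]<[C',C']$. In particular, $C$ and $C'$ are not additively equivalent.
\end{lemma}
\begin{proof}
Composition with the projection $V\to A$ defines a linear map $M(C,C)\to M(C,C^A)$. Its kernel consists of the multipliers whose components take values in $B$, so it is $M(C,C_B)$. Hence
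$$[C,C]\leq [C,C^A]+[C,C_B].$$
For any additive code $D$ of length $n$, restriction to $B$ defines a linear map $M(C,D)\to M(C_B,D)$. Its kernel consists of the multipliers whose components vanish on $B$, and can be identified with $M(C^A,D)$. Hence
$$[C,D]\leq [C^A,D]+[C_B,D].$$
For $D=C_B$ this inequality is strict, because by hypothesis the identity of $C_B$ is not a restriction. Taking $D=C^A$ and $D=C_B$, we find
$$[C,C]<[C^A,C^A]+[C_B,C^A]+[C^A,C_B]+[C_B,C_B]=[C',C'].\qedhere$$
\end{proof}

\section{The kernel of an additive code}\label{S3}
Rottey and Van de Voorde prove Theorem \ref{RV} by looking at the kernel of the Laguerre plane, the group of automorphisms fixing every line. This group does not depend on a model of the plane, while each model provides a subgroup of translations. For an ovoidal plane, the translations form the only Sylow $p$-subgroup of the kernel, so the two models have the same translations and hence the same additive structure. We define the corresponding groups for an arbitrary additive code.

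\begin{definition}
Let $C$ be an additive code of length $n$ and let $V_i$ be the group of symbols occurring in position $i$. The {\em kernel} $K(C)$ is the group of all $g\in\Sym(V_1)\times\cdots\times\Sym(V_n)$ with $g(C)=C$. The {\em translation group} $T(C)$ is the subgroup consisting of the maps $x\mapsto x+c$ with $c\in C$.
\end{definition}

In general, $T(C)$ is not a Sylow subgroup of $K(C)$. However, Sylow's theorem still allows us to move two translation groups into the same $p$-group, as is customary in the isomorphism problem for Cayley graphs \cite{Babai}. We will see that this is already a strong restriction.

Let $V$ and $V'$ be $\F_p$-vector spaces of the same dimension $d$. We call a map $g:V\to V'$ {\em triangular} if there are bases of $V$ and $V'$ with respect to which
$$g(x_1,\ldots,x_d)=\bigl(x_1,\ x_2+f_2(x_1),\ \ldots,\ x_d+f_d(x_1,\ldots,x_{d-1})\bigr),$$
where the $f_j$ are functions vanishing at the zero vector.

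\begin{lemma}\label{two}
Let $g:V\to V'$ be a bijection with $g(0)=0$, and let $T$ and $T'$ be the groups of all translations of $V$ and $V'$. If $T$ and $g^{-1}T'g$ generate a $p$-group, then $g$ is triangular.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $P$ be the group generated by $T$ and $g^{-1}T'g$, and let $z$ be an element of order $p$ in its centre. A permutation that commutes with all translations is itself a translation. So $z$ is the translation by a vector $v\neq 0$ of $V$, and $gzg^{-1}$ is the translation by a vector $v'\neq 0$ of $V'$. This means that
\begin{equation}\label{shift}
g(x+v)=g(x)+v'\quad\mbox{for all }x\in V.
\end{equation}
It follows that $g$ induces a bijection $\overline{g}:V/\langle v\rangle\to V'/\langle v'\rangle$. The group $P$ acts on the orbits of $\langle z\rangle$, which are the elements of $V/\langle v\rangle$, so $\overline{g}$ satisfies the hypothesis of the lemma and is triangular. Lift the corresponding bases to $V$ and $V'$, and add $v$ and $v'$ as last basis vectors. By (\ref{shift}), the last coordinate of $g(x)$ has the form $x_d+f_d(x_1,\ldots,x_{d-1})$. Finally, $f_d$ vanishes at zero because $g(0)=0$.
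\end{proof}

\begin{theorem}\label{triangular}
Let $C$ and $C'$ be equivalent additive codes. After a permutation of the positions of $C'$, there are triangular maps $g_i:V_i\to V_i'$ with $g(C)=C'$, where $V_i$ and $V_i'$ are the groups of symbols occurring in position $i$ of $C$ and $C'$.
\end{theorem}
\begin{proof}
After permuting the positions, we have bijections $e_i:V_i\to V_i'$ with $e(C)=C'$. Both $T(C)$ and $e^{-1}T(C')e$ are $p$-subgroups of $K(C)$. Let $P$ be a Sylow $p$-subgroup of $K(C)$ containing $T(C)$. By Sylow's theorem, there is an element $\kappa\in K(C)$ such that $(e\kappa)^{-1}T(C')(e\kappa)\leq P$.

Let $\tau\in T(C')$ be the translation by $-e\kappa(0)$, and put $g=\tau e\kappa$. Then $g(C)=C'$, $g(0)=0$ and $g^{-1}T(C')g\leq P$. In position $i$, the groups $T(C)$ and $T(C')$ induce the groups of all translations of $V_i$ and $V_i'$, and $P$ induces a $p$-group. So Lemma \ref{two} applies to every $g_i$.
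\end{proof}

\section{Proving the main theorem}\label{S4}
By Theorem \ref{triangular}, we have to decide whether the functions $f_j$ in a triangular equivalence can be replaced by linear ones. We distinguish two cases. If $h\leq 2$, only functions of one variable occur, and in Subsection \ref{easy} we show that they can be replaced by their linear terms. If $h\geq 3$, the function $x_1^{p-1}x_2$ is available, and in Subsection \ref{difficult} we show that it cannot always be avoided. In Subsection \ref{conclusion} we control the parameters of the resulting codes.

\subsection{Case 1: $h\leq 2$}\label{easy}
\begin{theorem}\label{case1}
Equivalent additive codes over $\F_p$ or $\F_{p^2}$ are additively equivalent.
\end{theorem}
\begin{proof}
Let $C$ and $C'$ be equivalent and let $g$ be as in Theorem \ref{triangular}. If $\dim V_i\leq 1$, then $g_i$ is additive, and we put $\widetilde{g}_i=g_i$. If $\dim V_i=2$, then in suitable coordinates
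$$g_i(x,y)=\Bigl(x,\ y+\sum_{j=1}^{p-1}a_{ij}x^j\Bigr)$$
with $a_{ij}\in\F_p$, and we put $\widetilde{g}_i(x,y)=(x,\ y+a_{i1}x)$. In both cases, $\widetilde{g}_i$ is an additive bijection from $V_i$ to $V_i'$.

For $1\leq j\leq p-1$, the sum $-\sum_{\lambda\in\F_p^*}\lambda^{j-1}$ equals $1$ if $j=1$, and $0$ otherwise. Therefore, for every $c\in C$,
$$\widetilde{g}(c)=-\sum_{\lambda\in\F_p^*}\lambda^{-1}g(\lambda c).$$
Every $g(\lambda c)$ lies in the $\F_p$-vector space $C'$, so $\widetilde{g}(C)\subseteq C'$. Since $\widetilde{g}$ is injective and $|C|=|C'|$, equality holds. Extending each $\widetilde{g}_i$ to an additive permutation of the alphabet, we obtain an additive equivalence.
\end{proof}

\subsection{Case 2: $h\geq 3$}\label{difficult}
Triangular polynomial maps have been used to construct isomorphic Cayley graphs on elementary abelian groups that are not linearly isomorphic \cite{Muzychuk,Somlai}; the first such graphs are due to Nowitz \cite{Nowitz}. Our construction is in the same spirit, but here the map has to act on each position separately, through only three coordinates.

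Let $q=r^s$ with $s\geq 3$, and identify the alphabet $\F_q$ with $\F_r^s$. Fix an integer $k>1$ with $k\equiv 1\pmod p$. Let $X=\F_r^k$ and let $L$ be the space of linear forms on $X$, regarded as functions $X\to\F_r$. Let $E$ be the $\F_r$-space of functions spanned by all products
$$\ell^{r-1}m,\qquad \ell,m\in L.$$
As $\ell^r=\ell$, we have $L\subseteq E$. We write $E^*$ for the dual space of $E$ over $\F_r$.

\begin{definition}
A {\em retraction} is an $\F_r$-linear map $\rho:E\to L$ which is the identity on $L$. A pair $(\ell,m)\in L\times L$ {\em detects} $\rho$ if $\rho(\ell^{r-1}m)\notin\langle \ell,m\rangle$.
\end{definition}

\begin{lemma}\label{trace}
Every retraction is detected by some pair.
\end{lemma}
\begin{proof}
Suppose that no pair detects $\rho$. For $\ell\in L$, consider the linear map $b_\ell:L\to L$, $m\mapsto\rho(\ell^{r-1}m)$. Let $\ell\neq 0$. Then $b_\ell(\ell)=\ell$ and $b_\ell(m)\in\langle\ell,m\rangle$ for all $m$. So $b_\ell$ induces a linear map on $L/\langle\ell\rangle$ that sends every vector to a multiple of itself, and such a map is multiplication by a scalar $\alpha_\ell$. Since $k\equiv 1\pmod p$,
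$$\tr(b_\ell)=1+(k-1)\alpha_\ell=1.$$
As $b_0=0$, we get $\sum_{\ell\in L}\tr(b_\ell)=r^k-1\neq 0$ in $\F_r$.

On the other hand, for $x\in X$ the number of $\ell\in L$ with $\ell(x)\neq 0$ is $0$ or $r^k-r^{k-1}$, which is divisible by $p$ because $k>1$. Hence $\sum_{\ell\in L}\ell^{r-1}$ is the zero function. This gives $\sum_{\ell\in L}b_\ell=0$, a contradiction.
\end{proof}

We call a list $\L=((\ell_1,m_1),\ldots,(\ell_n,m_n))$ of pairs {\em complete} if $\ell_1,\ldots,\ell_n$ span $L$ and every retraction is detected by a pair of $\L$. By Lemma \ref{trace}, the list of all pairs is complete.

Given a complete list $\L$, put $F_i=\ell_i^{r-1}m_i$. Let $C(\L)$ be the $\F_r$-linear code of length $n$ over $\F_r^s$ consisting of the words with $i$-th symbol
\begin{equation}\label{word}
\bigl(\varphi(\ell_i),\ \varphi(m_i),\ \varphi(F_i),\ \ell_i(y_1),\ldots,\ell_i(y_{s-3})\bigr),
\end{equation}
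where $\varphi\in E^*$ and $y_1,\ldots,y_{s-3}\in X$. Write $\F_r^s=A\oplus B$, where $B$ is spanned by the third standard basis vector and $A$ by the others. Let $C'(\L)$ be the split form of $C(\L)$. It is again $\F_r$-linear.

\begin{theorem}\label{case2}
Let $\L$ be a complete list. Then
\begin{itemize}\setlength{\itemsep}{-1pt}
\item[(i)] $C(\L)$ and $C'(\L)$ are equivalent,
\item[(ii)] $C(\L)$ does not split along $B$,
\item[(iii)] $C(\L)$ and $C'(\L)$ are not additively equivalent.
\end{itemize}
\end{theorem}
\begin{proof}
Write $C=C(\L)$, and let $E_0^*$ be the space of elements of $E^*$ that vanish on $L$. Since the $\ell_i$ span $L$, the code $C_B$ consists of the words $(\varphi_0(F_i))_i$ with $\varphi_0\in E_0^*$, where we identify $B$ with $\F_r$.

(i) The restriction of $\varphi\in E^*$ to $L$ is the evaluation at a unique vector $x\in X$. So the elements of $E^*$ are precisely the maps $F\mapsto F(x)+\varphi_0(F)$ with $x\in X$ and $\varphi_0\in E_0^*$. The symbol (\ref{word}) then becomes
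$$\bigl(\ell_i(x),\ m_i(x),\ \ell_i(x)^{r-1}m_i(x)+\varphi_0(F_i),\ \ell_i(y_1),\ldots,\ell_i(y_{s-3})\bigr).$$
Apply in every position the permutation
\begin{equation}\label{perm}
(z_1,z_2,z_3,z_4,\ldots,z_s)\mapsto(z_1,\ z_2,\ z_3-z_1^{r-1}z_2,\ z_4,\ldots,z_s).
\end{equation}
The third entry becomes $\varphi_0(F_i)$ and the others do not change. As $x,\varphi_0,y_1,\ldots,y_{s-3}$ vary independently, the image of $C$ is $C^A\oplus C_B=C'(\L)$.

(ii) Suppose that $\mu\in M(C,C_B)$ and that every $\mu_i$ is the identity on $B$. Replace $\mu_i$ by the map
$$z\mapsto-\sum_{\lambda\in\F_r^*}\lambda^{-1}\mu_i(\lambda z).$$
The new maps are $\F_r$-linear and are still the identity on $B$. They still form a multiplier, because $C$ and $C_B$ are $\F_r$-linear. So we may assume that there are $\alpha_i,\beta_i\in\F_r$ with
$$\mu_i(z_1,z_2,z_3,0,\ldots,0)=z_3-\alpha_iz_1-\beta_iz_2.$$
Put $v_i=\alpha_i\ell_i+\beta_im_i$. Applying $\mu$ to the words (\ref{word}) with all $y_j=0$, we find for every $\varphi\in E^*$ an element $\varphi_0\in E_0^*$ such that
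$$\varphi(F_i-v_i)=\varphi_0(F_i)\quad\mbox{for }i=1,\ldots,n.$$
Suppose that a linear combination $\sum\gamma_iF_i$ lies in $L$. Then every $\varphi_0\in E_0^*$ vanishes on it, so every $\varphi\in E^*$ vanishes on $\sum\gamma_i(F_i-v_i)$. Hence $\sum\gamma_iF_i=\sum\gamma_iv_i$. It follows that
$$\ell+\sum\gamma_iF_i\ \mapsto\ \ell+\sum\gamma_iv_i\qquad(\ell\in L,\ \gamma_i\in\F_r)$$
is a well-defined linear map from a subspace of $E$ to $L$. Extend it to a linear map $\rho:E\to L$. Then $\rho$ is a retraction with $\rho(F_i)=v_i\in\langle\ell_i,m_i\rangle$ for all $i$, which contradicts the completeness of $\L$.

(iii) This follows from (ii) and Lemma \ref{split}.
\end{proof}

\begin{example}
Let $r=2$ and $s=k=3$. Identify $X$ with $\F_8=\F_2(\omega)$, where $\omega^3=\omega+1$, and let $\Tr$ be the trace map to $\F_2$. For $i$ modulo $7$, put $\ell_i(x)=\Tr(\omega^ix)$ and $m_i=\ell_{i+1}$. The spaces $\langle\ell_i,m_i\rangle$ are the seven two-dimensional subspaces of $L$. For $r=2$, a dependent pair detects no retraction, and for an independent pair the class of $\ell m$ modulo $\langle\ell,m\rangle$ depends only on $\langle\ell,m\rangle$. So our seven pairs form a complete list.

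The space $E$ consists of the functions $\Tr(ax+bx^3)$ with $a,b\in\F_8$, and
$$\ell_i(x)m_i(x)=\Tr(\omega^{i+4}x+\omega^{3i+4}x^3).$$
We obtain the two cyclic codes
\begin{align*}
C&=\bigl\{\bigl(\Tr(\omega^ix),\ \Tr(\omega^{i+1}x),\ \Tr(\omega^{i+4}x+\omega^{3i}y)\bigr)_{i=0}^{6}\ \big|\ x,y\in\F_8\bigr\},\\
C'&=\bigl\{\bigl(\Tr(\omega^ix),\ \Tr(\omega^{i+1}x),\ \Tr(\omega^{3i}y)\bigr)_{i=0}^{6}\ \big|\ x,y\in\F_8\bigr\},
\end{align*}
of length $7$ with $64$ words over an alphabet of size $8$. They are interchanged by the permutation $(z_1,z_2,z_3)\mapsto(z_1,z_2,z_3+z_1z_2)$ of the symbols, but they are not additively equivalent. By Theorem \ref{case1}, no smaller alphabet admits such a pair.
\end{example}

\begin{remark}
One equivalence class can contain arbitrarily many additive classes. Let $C$ and $C'$ be as in Theorem \ref{case2}. For $0\leq j\leq N$, let $D_j$ be the Cartesian product of $j$ copies of $C$ and $N-j$ copies of $C'$, on disjoint sets of positions. The codes $D_j$ are all equivalent, while the numbers $[D_j,D_j]=j[C,C]+(N-j)[C',C']$ are distinct by Lemma \ref{split}.
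\end{remark}

\subsection{Completing the proof}\label{conclusion}
It remains to find complete lists whose codes have large strength and large minimum distance. We keep the notation of Subsection \ref{difficult} and put $\delta=2^{-r-1}$. We need a standard estimate for polynomial functions.

\begin{lemma}\label{density}
Let $U$ be a finite vector space over $\F_r$, and let $f:U\to\F_r$ be a non-zero function given by a polynomial of degree at most $r$. Then $f$ is non-zero on at least $\delta|U|$ vectors.
\end{lemma}
\begin{proof}
Fix $u_0$ with $f(u_0)\neq 0$, and choose $u_1,\ldots,u_{r+1}\in U$ uniformly and independently. Differences of order $r+1$ of $f$ vanish, so
$$\sum_{I\subseteq\{1,\ldots,r+1\}}(-1)^{|I|}f\Bigl(u_0+\sum_{j\in I}u_j\Bigr)=0.$$
Hence at least one of the $2^{r+1}-1$ terms with $I\neq\emptyset$ is non-zero. In each of these terms the argument of $f$ is uniformly distributed over $U$, and the statement follows.
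\end{proof}

For $\varphi\in E^*$, the function $(\ell,m)\mapsto\varphi(\ell^{r-1}m)$ on $L\times L$ is given by a polynomial of degree at most $r$. To see this, extend $\varphi$ linearly to all functions on $X$ and expand $\ell^{r-1}m$ in monomials. The same expansion shows that $\dim E\leq k^r$.

\begin{lemma}\label{random}
Fix $r$ and $t\geq 1$, and put $n=k^{r+2}$. If $k\equiv 1\pmod p$ is large enough, then there is a complete list $\L$ of $n$ pairs such that $C(\L)$ has strength $t$ and minimum distance at least $\delta n/2$.
\end{lemma}
\begin{proof}
Choose the $n$ pairs $(\ell_i,m_i)$ uniformly and independently in $L\times L$. We show that each of the following properties holds with probability tending to $1$ as $k$ grows.
\begin{itemize}\setlength{\itemsep}{-1pt}
\item[(a)] For any $t$ distinct indices, the $2t$ forms $\ell_i,m_i$ are linearly independent.
\item[(b)] Every retraction is detected by one of the pairs.
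\item[(c)] For every non-zero $\varphi\in E^*$ there are at least $\delta n/2$ indices $i$ with $\varphi(F_i)\neq 0$, and for every non-zero $y\in X$ there are at least $\delta n/2$ indices $i$ with $\ell_i(y)\neq 0$.
\end{itemize}

The probability that $2t$ random forms are dependent is at most $r^{2t-k}$. So (a) fails with probability at most $n^tr^{2t-k}$, which tends to $0$.

Let $\rho$ be a retraction. By Lemma \ref{trace}, some pair $(\ell,m)$ detects $\rho$, so there is a vector $x\in X$ at which $\ell$ and $m$ vanish and $\rho(\ell^{r-1}m)$ does not. Let $U$ be the subspace of $L\times L$, of codimension $2$, consisting of the pairs of forms vanishing at $x$. The function $(\ell,m)\mapsto\rho(\ell^{r-1}m)(x)$ is non-zero on $U$, and every pair of $U$ on which it is non-zero detects $\rho$. By Lemma \ref{density}, a random pair detects $\rho$ with probability at least $\delta/r^2$. There are at most $r^{k^{r+1}}$ retractions, so (b) fails with probability at most
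$$r^{k^{r+1}}(1-\delta/r^2)^{n},$$
which tends to $0$.

If $\varphi\neq 0$, then $\varphi(F_i)\neq 0$ with probability at least $\delta$, by Lemma \ref{density} and the definition of $E$. If $y\neq 0$, then $\ell_i(y)\neq 0$ with probability $1-1/r\geq\delta$. By Chernoff's bound, $n$ independent trials with success probability at least $\delta$ have fewer than $\delta n/2$ successes with probability at most $e^{-\delta n/8}$. So (c) fails with probability at most $(r^{k^r}+r^k)e^{-\delta n/8}$, which also tends to $0$.

Now take a list $\L$ satisfying (a), (b) and (c). By (c) the $\ell_i$ span $L$, so $\L$ is complete by (b). The bound on the minimum distance follows from (c) and (\ref{word}). Finally, consider any $t$ positions. By (a), the corresponding forms $\ell_i,m_i$ are part of a coordinate system on $X$. In these coordinates, the $3t$ functions $\ell_i,m_i,F_i$ are distinct monomials with all exponents smaller than $r$, so they are linearly independent. Hence every $t$-tuple of symbols occurs in these positions. Since the code is additive, all $t$-tuples occur equally often.
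\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (i) is Theorem \ref{case1}. For part (ii), let $q=r^s$ with $s\geq 3$; if $h\geq 3$, then $r=p$ is a possible choice. Take $\L$ as in Lemma \ref{random}. By Theorem \ref{case2}, the $\F_r$-linear codes $C(\L)$ and $C'(\L)$ are equivalent but not additively equivalent. The first has strength $t$ and minimum distance at least $\delta n/2=2^{-r-2}n$, and hence so has the second.
\end{proof}

\subsection{A consequence for stabiliser states}\label{quantum}
Let $V=\F_p^h$ with the standard inner product and let $\zeta=e^{2\pi i/p}$. A {\em qudit} of dimension $q$ is a complex space with orthonormal basis $|v\rangle$, $v\in V$. For $a,b\in V$, the {\em Pauli operator} $P(a,b)$ sends $|v\rangle$ to $\zeta^{b\cdot v}|v+a\rangle$. A unitary operator is a {\em Clifford operator} if it conjugates every $P(a,b)$ to a scalar multiple of some $P(a',b')$. The map $(a,b)\mapsto(a',b')$ is then an additive permutation of $V\oplus V$.

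An additive code $C\subseteq V^n$ defines the stabiliser state
$$|C\rangle=|C|^{-1/2}\sum_{c\in C}|c_1\rangle\otimes\cdots\otimes|c_n\rangle.$$
Two states are {\em LU-equivalent} if, up to a scalar and a permutation of the qudits, one is mapped to the other by a tensor product of unitary operators on the single qudits. They are {\em LC-equivalent} if these can be chosen to be Clifford operators. For $q=2$, Ji, Chen, Wei and Ying \cite{JCWY} found stabiliser states on $27$ qubits that are LU-equivalent but not LC-equivalent. Our codes give examples in every characteristic, in which the local operators merely permute the basis vectors.

\begin{corollary}
For every prime $p$ and every $h\geq 3$, there are stabiliser states on qudits of dimension $p^h$ that are LU-equivalent but not LC-equivalent. For $p^h=8$, seven qudits suffice.
\end{corollary}
\begin{proof}
Let $C$ and $C'$ be the codes of Theorem \ref{case2} with $r=p$; for $p^h=8$, take those of the example. Applying the permutation matrix of (\ref{perm}) to every qudit maps $|C\rangle$ to $|C'\rangle$, so these states are LU-equivalent.

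The state $|C\rangle$ is an eigenvector of $P(a_1,b_1)\otimes\cdots\otimes P(a_n,b_n)$ if and only if $a\in C$ and $b\in C^\perp$. So if $|C\rangle$ and $|C'\rangle$ were LC-equivalent, then the codes $S=C\oplus C^\perp$ and $S'=C'\oplus C'^\perp$ over $V\oplus V$ would be additively equivalent.

The dual of $C^A$ in $A^n$ is $C^\perp\cap A^n$, and the dual of $C_B$ in $B^n$ is the projection of $C^\perp$ onto $B^n$. Hence $S'$ is the split form of $S$ for the decomposition $V\oplus V=(A\times B)\oplus(B\times A)$. Suppose that $S$ splits along $B\times A$, by means of a multiplier $\mu$. The maps sending $v\in V$ to the first component of $\mu_i(v,0)$ are the identity on $B$ and form a multiplier from $C$ to $C_B$. This contradicts Theorem \ref{case2}(ii). So by Lemma \ref{split}, $S$ and $S'$ are not additively equivalent.
\end{proof}

\end{document}
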